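# A short proof of the threshold theorem for the Adams–Moser–Trudinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinazzi described the blow-up of positive solutions of $(-\Delta)^m u=\lambda u e^{mu^2}$ with bounded energy on a domain in $\mathbb R^{2m}$. We give a short proof of his theorem, in full and for all $m\ge1$ at once. An elementary inequality, inserted in Green's formula, shows that $u^2$ is uniformly Lipschitz at the blow-up scale. This one estimate keeps the boundary away at that scale, gives compactness, and excludes the non-spherical limits. The only PDE results used without proof are standard linear ones.

## 1. Introduction

Let $m\ge1$ and $n=2m$, and let $\Omega\subset\mathbb R^n$ be open and bounded with smooth boundary. Let $\lambda_k\to0^+$, and let $u_k\in C^\infty(\overline\Omega)$ satisfy

$$
\begin{cases}(-\Delta)^m u_k=\lambda_ku_ke^{mu_k^2},\quad u_k>0&\text{in }\Omega,\\ u_k=\partial_\nu u_k=\dots=\partial_\nu^{m-1}u_k=0&\text{on }\partial\Omega.\end{cases}\tag{1}
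$$

Write $f_k=\lambda_ku_ke^{mu_k^2}$ and $E_k=u_kf_k$, and assume that

$$
\int_\Omega E_k\,dx\to\Lambda\in[0,\infty).\tag{2}
$$

Set

$$
\kappa=2^n(n-1)!,\qquad \Lambda_1=(n-1)!\,|S^n|,\qquad \eta_0(x)=\log\frac2{1+|x|^2}.
$$

By stereographic projection, $\int_{\mathbb R^n}e^{n\eta_0}=|S^n|$. Throughout, $\alpha\in[0,1)$ is arbitrary and $C$ denotes constants independent of $k$.

**Theorem** (Martinazzi [M1]). *Under (1) and (2), one of the following holds.*

*(i) $\Lambda=0$ and $u_k\to0$ in $C^{n-1,\alpha}(\overline\Omega)$.*

*(ii) $\sup_\Omega u_k\to\infty$, and there is an integer $I\ge1$ with $\Lambda\ge I\Lambda_1$ for which the following is true. Along a subsequence there are points $x_{i,k}\to x^{(i)}$, $1\le i\le I$, and radii $r_{i,k}\to0$, defined by $r_{i,k}^nE_k(x_{i,k})=\kappa$, such that:*

- *(a) for each $i$,*
$$u_k(x_{i,k})\big(u_k(x_{i,k}+r_{i,k}\,\cdot)-u_k(x_{i,k})\big)+\log2\to\eta_0\quad\text{in }C^{n-1}_{\rm loc}(\mathbb R^n);$$
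- *(b) $|x_{i,k}-x_{j,k}|/r_{i,k}\to\infty$ whenever $i\ne j$;*
- *(c) $R_k^nE_k\le C$ on $\Omega$, where $R_k(x)=\min_i|x-x_{i,k}|$;*
- *(d) $u_k\rightharpoonup0$ in $H^m(\Omega)$, and $u_k\to0$ in $C^{n-1,\alpha}_{\rm loc}(\overline\Omega\setminus\{x^{(1)},\dots,x^{(I)}\})$.*

### Previous proofs

The case $m=1$ is due to Adimurthi–Struwe [AS] and Adimurthi–Druet [AD]. The case $m=2$ is due to Robert–Struwe [RS], who used BMO estimates. The main difficulty is the unbounded factor $u_k(x_{i,k})$ in (a), because of which the $H^m$ bound on $u_k$ does not control the rescaled functions.

For general $m$, the proof in [M1] treats each bubble in five steps.

1. A blow-up to a half-space excludes the boundary.
2. A second blow-up, using Pizzetti's formula, shows that $u_k$ has small oscillation at the blow-up scale.
3. Regularity theory from the Zygmund space $L(\log L)^{1/2}$ to Lorentz spaces, with O'Neil's inequality, bounds $\Delta^m(u_k^2)$ in $L^1$. Green's formula then gives integral bounds for derivatives of orders up to $n-1$.
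4. The concentration–compactness theorem of [M3], or that of Brezis and Merle if $m=1$, gives convergence of a third blow-up.
5. The classification in [M2], including its description of the non-spherical solutions, identifies the limit.

This is the simplest proof for general $m$ that I know of. DelaTorre and Mancini [DM] follow the same Lorentz–Zygmund route in their study of extremals. Martinazzi and Struwe [MS] take the theorem as their starting point in proving that $\Lambda$ is an integer multiple of $\Lambda_1$.

### What is new

Steps 1–4 are replaced by one pointwise bound on $\nabla(u_k^2)$, Lemma 2, followed by the Arzelà–Ascoli theorem. Bounds of this type appear in [Dr, MS, DM], where they come *after* the blow-up analysis. The new point is that such a bound can be proved *first*, directly and in a few lines. We need no Lorentz, Zygmund or BMO estimates, no concentration–compactness theorem, no preliminary blow-ups, and no separate argument for $m=1$ or for the first bubble.

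The bound also forces the limit to grow at most linearly. Step 5 therefore reduces to a special case of the older classification theorem of Chen–Li, Lin and Wei–Xu [CL, Lin, WX]. A reader who accepts that theorem can stop after Section 5. To leave no nonlinear result as a black box, Section 6 proves the special case by known methods.

Several familiar ideas are used. Working with $u_k^2$ follows [M1]. Cutting at a fixed fraction of the height recalls the truncations of [AD]. Estimating gradients by Green's formula is standard for Liouville equations; see [MP]. The selection of points in Section 5 is that of [AD, RS, M1].

## 2. Linear facts

We use two linear estimates, both also used in [M1].

**(G)** The Dirichlet Green function of $(-\Delta)^m$ on $\Omega\subset\mathbb R^{2m}$ satisfies $|\nabla_xG(x,y)|\le C|x-y|^{-1}$; see [Kr] and [DS, Theorem 12]. Hence

$$
|\nabla u_k(x)|\le C\int_\Omega\frac{f_k(y)}{|x-y|}\,dy .\tag{3}
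$$

**(L)** Let $D$ be a smooth bounded open set, $Q\subset\overline D$ compact, and $V\subset\mathbb R^n$ an open neighbourhood of $Q$. Suppose $v\in C^\infty(\overline D)$ has zero Dirichlet data on the possibly empty set $V\cap\partial D$. Then, for $n/(1-\alpha)<p<\infty$,

$$
\|v\|_{C^{n-1,\alpha}(Q)}\le C\big(\|\Delta^mv\|_{L^p(V\cap D)}+\|v\|_{L^p(V\cap D)}\big),
$$

with $C$ independent of $v$. This is the local $L^p$ estimate of [ADN] combined with Morrey's embedding.

**Lemma 1.** *We have $f_k\to0$ in $L^1(\Omega)$ and $u_k\rightharpoonup0$ in $H^m(\Omega)$. If $V\subset\mathbb R^n$ is open and $E_k\le C$ on $V\cap\Omega$, then $u_k\to0$ in $C^{n-1,\alpha}_{\rm loc}(V\cap\overline\Omega)$.*

*Proof.* For every $A>0$, distinguishing $u_k\ge A$ from $u_k<A$ gives

$$
f_k\le E_k/A+\lambda_kAe^{mA^2}.
$$

Let $k\to\infty$ and then $A\to\infty$. We find that $f_k\to0$ in $L^1(\Omega)$, and uniformly on $V\cap\Omega$.

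By (3), $\nabla u_k\to0$ in $L^1$. By (2) and integration by parts, $u_k$ is bounded in $H^m_0(\Omega)$. Hence $u_k\rightharpoonup0$ in $H^m$, and by Rellich's theorem $u_k\to0$ in $L^p$ for all $p<\infty$. Now apply (L). ∎

## 3. The gradient estimate

**Lemma 2.** *There is a constant $C$ such that, for all $k$, all $x\in\Omega$ and all $r>0$,*

$$
r\,|\nabla(u_k^2)(x)|\le C\Big(1+r^n\sup_{\Omega\cap B_r(x)}E_k\Big).
$$

*Proof.* Drop the index $k$. Put $t=u(x)$ and $M=r^n\sup_{\Omega\cap B_r(x)}E$. For every $y\in\Omega$,

$$
t\,f(y)\le 2E(y)+e^{-3mt^2/4}E(x).\tag{4}
$$

Indeed, if $u(y)\ge t/2$, then $tf(y)\le2E(y)$. Otherwise $tf(y)\le\lambda t^2e^{mt^2/4}=e^{-3mt^2/4}E(x)$.

Multiply (3) by $t$. Where $|x-y|\ge tr$, use $t/|x-y|\le1/r$. Where $|x-y|<tr$, use (4). This gives

$$
t\,|\nabla u(x)|\le \frac Cr\int_\Omega f\,dy+C\int_\Omega\frac{E(y)}{|x-y|}\,dy+C\,e^{-3mt^2/4}E(x)\,(tr)^{n-1}.
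$$

The first term is at most $C/r$ by Lemma 1. In the second, $B_r(x)$ contributes at most $CM/r$, and its complement at most $C/r$ by (2). The third is at most $CM/r$, because $t^{n-1}e^{-3mt^2/4}$ is bounded on $(0,\infty)$. ∎

## 4. One bubble

We use the following special case of the classification theorem of [CL, Lin, WX]. It is proved in Section 6.

**Lemma 3.** *Let $\eta\in C^1(\mathbb R^n)$ solve $(-\Delta)^m\eta=(n-1)!\,e^{n\eta}$ in the sense of distributions. Suppose that $e^{n\eta}\in L^1(\mathbb R^n)$ and that $\log2-L|x|\le\eta(x)\le\log2$ for some constant $L$ and all $x$. Then $\eta=\eta_0$.*

Given points $x_k\in\Omega$, define $r_k$ by $r_k^nE_k(x_k)=\kappa$. Call $(x_k)$ a *peak sequence* if $E_k(x_k)\to\infty$ and, for each fixed $R>0$,

$$
\sup_{\Omega\cap B_{Rr_k}(x_k)}E_k\le(1+o(1))\,E_k(x_k).\tag{5}
$$

In particular $r_k\to0$.

**Lemma 4.** *For a peak sequence, $\operatorname{dist}(x_k,\partial\Omega)/r_k\to\infty$ and*

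$$
\eta_k:=u_k(x_k)\big(u_k(x_k+r_k\,\cdot)-u_k(x_k)\big)+\log2\to\eta_0\quad\text{in }C^{n-1}_{\rm loc}(\mathbb R^n).
$$

*Moreover,*

$$
\lim_{R\to\infty}\lim_{k\to\infty}\int_{B_{Rr_k}(x_k)}E_k\,dx=\Lambda_1.\tag{6}
$$

*Proof.* Extend $u_k$ by zero outside $\Omega$, so that $u_k^2\in C^1(\mathbb R^n)$. Put $\mu_k=u_k(x_k)$ and $U_k(z)=u_k(x_k+r_kz)$. Since $E_k(x_k)\to\infty$, we have $\mu_k\to\infty$.

Fix $R>0$. Apply Lemma 2 with $r=r_k$, using (5) with $R+1$ in place of $R$. For large $k$ this gives $|\nabla(U_k^2)|\le L$ on $B_R$, where $L=C(1+2\kappa)$ *does not depend on $R$*. Since $U_k\ge0$, it follows that on $B_R$

$$
|\eta_k(z)-\log2|=\mu_k|U_k(z)-\mu_k|\le|U_k^2(z)-\mu_k^2|\le L|z|.\tag{7}
$$

Thus $U_k-\mu_k\to0$ uniformly on $B_R$. In particular $U_k>0$ on $B_R$ for large $k$, which means that $B_{Rr_k}(x_k)\subset\Omega$. This proves the first assertion.

Next, $m(U_k^2-\mu_k^2)=n(\eta_k-\log2)+m(U_k-\mu_k)^2$. Therefore, locally uniformly,

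$$
\begin{aligned}
(-\Delta)^m\eta_k&=\kappa\,\frac{U_k}{\mu_k}\,e^{m(U_k^2-\mu_k^2)}=(1+o(1))\,(n-1)!\,e^{n\eta_k},\\
r_k^nE_k(x_k+r_k\,\cdot)&=\kappa\,\frac{U_k^2}{\mu_k^2}\,e^{m(U_k^2-\mu_k^2)}=(1+o(1))\,(n-1)!\,e^{n\eta_k}.
\end{aligned}\tag{8}
$$

By (7) and (8), both $\eta_k$ and $\Delta^m\eta_k$ are locally bounded. By (L) and Arzelà–Ascoli, every subsequence of $(\eta_k)$ has a further subsequence converging in $C^{n-1}_{\rm loc}$ to some $\eta$.

The first line of (8) gives $(-\Delta)^m\eta=(n-1)!\,e^{n\eta}$. The second line gives $(n-1)!\int e^{n\eta}\le\Lambda$ by (2), and $\eta\le\log2$ by (5). Finally, (7) gives $\eta(z)\ge\log2-L|z|$ on all of $\mathbb R^n$.

By Lemma 3, $\eta=\eta_0$, so the whole sequence converges. Integrating the second line of (8) gives (6). ∎

## 5. Proof of the theorem

If the functions $E_k$ are uniformly bounded on $\Omega$, then Lemma 1 with $V=\mathbb R^n$ gives $u_k\to0$ in $C^{n-1,\alpha}(\overline\Omega)$. Then $\Lambda=0$, and (i) holds. Assume from now on that they are not.

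Suppose we have $\ell\ge0$ peak sequences $(x_{i,k})_k$, $1\le i\le\ell$, satisfying (b). For fixed $R$ and large $k$, the balls $B_{Rr_{i,k}}(x_{i,k})$ are disjoint. Hence (6) gives

$$
\Lambda\ge\ell\Lambda_1.\tag{9}
$$

Put $d_k(x)=\min_{i\le\ell}|x-x_{i,k}|$, with $d_k\equiv1$ if $\ell=0$. These functions are $1$-Lipschitz and uniformly bounded on $\Omega$.

Suppose that $\max_{\overline\Omega}d_k^nE_k$ is unbounded in $k$, and pass to a subsequence along which it tends to infinity. Let $y_k\in\Omega$ be a maximum point, and define $s_k$ by $s_k^nE_k(y_k)=\kappa$. Then $E_k(y_k)\to\infty$ and $d_k(y_k)/s_k\to\infty$. By maximality, on $\Omega\cap B_{Rs_k}(y_k)$ we have, for large $k$,

$$
E_k\le\Big(\frac{d_k(y_k)}{d_k(y_k)-Rs_k}\Big)^nE_k(y_k)=(1+o(1))\,E_k(y_k).
$$

So $(y_k)$ is a peak sequence, and $|y_k-x_{i,k}|/s_k\to\infty$ for each $i\le\ell$.

We also have $|y_k-x_{i,k}|/r_{i,k}\to\infty$. Otherwise $y_k\in B_{Rr_{i,k}}(x_{i,k})$ for some $R$ along a subsequence, and (5) would give $d_k(y_k)^nE_k(y_k)\le(1+o(1))\kappa R^n$, a contradiction. Setting $x_{\ell+1,k}=y_k$, we obtain $\ell+1$ peak sequences satisfying (b).

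Start this procedure at $\ell=0$. By assumption it takes at least one step, and by (9) it stops at some $\ell=I\ge1$ with $\Lambda\ge I\Lambda_1$. That it stops is precisely (c). Lemma 4 gives (a), and (b) holds by construction.

Pass to a subsequence with $x_{i,k}\to x^{(i)}\in\overline\Omega$. By (c), the $E_k$ are uniformly bounded near every point of $\overline\Omega\setminus\{x^{(1)},\dots,x^{(I)}\}$, so Lemma 1 gives (d).

Finally, $\sup_\Omega u_k\to\infty$ along the original sequence. Indeed, along a uniformly bounded subsequence we would have $\int_\Omega E_k\to0$, whereas $\Lambda\ge\Lambda_1$. ∎

## 6. Proof of Lemma 3

We use the method of moving spheres of Li–Zhu [LZ] in integral form; see [Li, CLO] and, for the logarithmic kernel, [Xu]. No novelty is claimed for this section.

Put $\rho=2e^{n\eta}/|S^n|$. This function is positive, bounded and integrable.

**Step 1: the integral equation.** Let

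$$
P(x)=\int_{\mathbb R^n}\log\frac{|y|}{|x-y|}\,\rho(y)\,dy,\qquad\text{so that}\qquad \nabla P(x)=-\int_{\mathbb R^n}\frac{x-y}{|x-y|^2}\,\rho(y)\,dy .
$$

The kernel $x/|x|^2$ lies in $L^p+L^q$ for $1<p<n<q<\infty$, and $\rho$ lies in both dual spaces. So $\nabla P$ is continuous and tends to $0$ at infinity, and $P=o(|x|)$.

The fundamental solution of $(-\Delta)^m$ in $\mathbb R^n$ is $\frac2{\Lambda_1}\log\frac1{|x|}$, so $\Delta^m(\eta-P)=0$. The Fourier transform of the tempered distribution $\eta-P$ is therefore supported at the origin, and $\eta-P$ is a polynomial. It grows at most linearly and is bounded above by $o(|x|)$, so it is constant. Thus

$$
\eta(x)-\eta(x')=\int_{\mathbb R^n}\log\frac{|x'-y|}{|x-y|}\,\rho(y)\,dy\qquad(x,x'\in\mathbb R^n).\tag{10}
$$

**Step 2: $\int\rho=2$.** We have $\nabla\rho=n\rho\nabla P$. Test this against $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and symmetrize in $x$ and $y$:

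$$
\int\rho\operatorname{div}X\,dx=\frac n2\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\,dx\,dy .
$$

Take $X(x)=x\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The Lipschitz constant of $X$ does not depend on $R$. As $R\to\infty$, dominated convergence gives $n\int\rho=\frac n2(\int\rho)^2$, so $\int\rho=2$.

**Step 3: inversion symmetry.** We claim that for each $a\in\mathbb R^n$ there is $T_a>0$ with

$$
\eta(a+x)=\eta\Big(a+\frac{T_a^2x}{|x|^2}\Big)+2\log\frac{T_a}{|x|}\qquad(x\ne0).\tag{11}
$$

We use only (10), Step 2 and the boundedness of $\rho$. These are invariant under translation, so we may take $a=0$. For $t>0$ and $x\neq0$, put

$$
x^*=\frac{t^2x}{|x|^2},\qquad w_t(x)=\eta(x)-\eta(x^*)-2\log\frac t{|x|},\qquad K_t(x,y)=\log\frac{|x|\,|x^*-y|}{t\,|x-y|}.
$$

By (10) and Step 2, $w_t(x)=\int_{\mathbb R^n}K_t(x,y)\rho(y)\,dy$. The identities

$$
\frac{|x|^2|x^*-y|^2}{t^2}=|x-y|^2+\frac{(t^2-|x|^2)(t^2-|y|^2)}{t^2},\qquad |x^*-y^*|=\frac{t^2|x-y|}{|x|\,|y|}
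$$

show that $K_t(x,y^*)=-K_t(x,y)$, and that $K_t>0$ for $x,y\in B_t$. For such $x,y$ we also have $|x|\,|x^*-y|\le2t^2$, so $K_t(x,y)\le\log(2t/|x-y|)$.

Now change variables by inversion in the integral over $\mathbb R^n\setminus B_t$. The Jacobian is $(t/|y|)^{2n}$, and $\rho(y^*)(t/|y|)^{2n}=\rho(y)e^{-nw_t(y)}$. We obtain

$$
w_t(x)=\int_{B_t}K_t(x,y)\,\rho(y)\big(1-e^{-nw_t(y)}\big)\,dy.\tag{12}
$$

Let $A_t=\{x\in B_t\setminus\{0\}:w_t(x)>0\}$ and $N_t=\sup_{B_t\setminus\{0\}}\max(w_t,0)$. By (12) and the bounds on $K_t$, the number $N_t$ is finite. Using $1-e^{-s}\le s$ and Cauchy–Schwarz in (12), we get

$$
N_t\le C\,\big(t^n|A_t|\big)^{1/2}N_t ,
$$

with $C$ independent of $t$. Hence there is $\delta>0$ such that

$$
t^n|A_t|<\delta\quad\Longrightarrow\quad A_t=\emptyset.\tag{13}
$$

In particular $A_t=\emptyset$ for small $t$. On the other hand, $A_t=\emptyset$ implies

$$
\int_{B_t}\rho\le\int_{B_t}\rho\, e^{-nw_t}=\int_{\mathbb R^n\setminus B_t}\rho,
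$$

which fails for large $t$. So $T=\sup\{t:A_t=\emptyset\}$ is positive and finite. By continuity, $w_T\le0$ on $B_T\setminus\{0\}$.

If $w_T\not\equiv0$ there, then (12) gives $w_T<0$ throughout $B_T\setminus\{0\}$. By dominated convergence, $|A_t|\to0$ as $t\downarrow T$, and (13) contradicts the definition of $T$. So $w_T\equiv0$ on $B_T\setminus\{0\}$. Since $w_T(x^*)=-w_T(x)$, this proves (11).

**Step 4: conclusion.** Put $v=e^{-\eta}$. By (11) and differentiability at $a$, as $|x|\to\infty$,

$$
v(a+x)=\frac{|x|^2}{T_a^2}\,v\Big(a+\frac{T_a^2x}{|x|^2}\Big)=\frac{v(a)}{T_a^2}|x|^2+\nabla v(a)\cdot x+o(|x|).
$$

So $c:=v(a)/T_a^2=\lim_{|x|\to\infty}v(x)/|x|^2$ does not depend on $a$. Replacing $x$ by $x-a$ gives

$$
v(x)=c|x|^2+(\nabla v(a)-2ca)\cdot x+o(|x|).
$$

Hence $\nabla v(a)-2ca$ does not depend on $a$ either. It vanishes at $a=0$, where $v$ attains its minimum $1/2$. Therefore $v=\frac12+c|x|^2$.

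By Step 2, $|S^n|=\int v^{-n}=(2c)^{-m}|S^n|$. So $c=\frac12$ and $\eta=\eta_0$. ∎

## 7. A by-product

The argument of Lemma 2 also gives the derivative estimates used in the quantization proof of [MS]. They are not needed above.

**Corollary** ([Dr] for $m=1$; [MS] in general). *In case (ii), $R_k^j\,u_k\,|\nabla^ju_k|\le C$ on $\Omega$ for $1\le j\le n-1$.*

*Proof.* For these $j$ we have $|\nabla_x^jG(x,y)|\le C|x-y|^{-j}$ by [DS, Theorem 12]. In the notation of Lemma 2, split Green's integral at $|x-y|=t^{1/j}r$ and use (4) on the inner part. This gives

$$
t\,|\nabla^ju(x)|\le\frac C{r^j}\int_\Omega f+C\int_\Omega\frac{E(y)}{|x-y|^j}\,dy+Ce^{-3mt^2/4}E(x)\,(t^{1/j}r)^{n-j}\le\frac{C(1+M)}{r^j}.
$$

We may assume $R_k(x)>0$. Take $r=R_k(x)/2$. Then $R_k\ge r$ on $B_r(x)$, so $M\le C$ by (c). ∎

## References

[AD] Adimurthi, O. Druet, *Blow-up analysis in dimension 2 and a sharp form of Trudinger–Moser inequality*, Comm. Partial Differential Equations 29 (2004), 295–322.

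[ADN] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959), 623–727.

[AS] Adimurthi, M. Struwe, *Global compactness properties of semilinear elliptic equations with critical exponential growth*, J. Funct. Anal. 175 (2000), 125–167.

[CL] W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991), 615–622.

[CLO] W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006), 330–343.

[DM] A. DelaTorre, G. Mancini, *Improved Adams-type inequalities and their extremals in dimension $2m$*, arXiv:1711.00892.

[Dr] O. Druet, *Multibumps analysis in dimension 2: quantification of blow-up levels*, Duke Math. J. 132 (2006), 217–269.

[DS] A. Dall'Acqua, G. Sweers, *Estimates for Green function and Poisson kernels of higher-order Dirichlet boundary value problems*, J. Differential Equations 205 (2004), 466–487.

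[Kr] Ju. P. Krasovskiĭ, *Isolation of singularities of the Green's function*, Math. USSR Izv. 1 (1967), 935–966.

[Li] Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004), 153–180.

[Lin] C.-S. Lin, *A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$*, Comment. Math. Helv. 73 (1998), 206–231.

[LZ] Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995), 383–417.

[M1] L. Martinazzi, *A threshold phenomenon for embeddings of $H^m_0$ into Orlicz spaces*, Calc. Var. Partial Differential Equations 36 (2009), 493–506; arXiv:0902.3398.

[M2] L. Martinazzi, *Classification of solutions to the higher order Liouville's equation on $\mathbb R^{2m}$*, Math. Z. 263 (2009), 307–329.

[M3] L. Martinazzi, *Concentration-compactness phenomena in the higher order Liouville's equation*, J. Funct. Anal. 256 (2009), 3743–3771; arXiv:0809.2172.

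[MP] L. Martinazzi, M. Petrache, *Asymptotics and quantization for a mean-field equation of higher order*, arXiv:0904.3290.

[MS] L. Martinazzi, M. Struwe, *Quantization for an elliptic equation of order $2m$ with critical exponential non-linearity*, Math. Z. 270 (2012), 453–486; arXiv:1003.1329.

[RS] F. Robert, M. Struwe, *Asymptotic profile for a fourth order PDE with critical exponential growth in dimension four*, Adv. Nonlinear Stud. 4 (2004), 397–415.

[WX] J. Wei, X. Xu, *Classification of solutions of higher order conformally invariant equations*, Math. Ann. 313 (1999), 207–228.

[Xu] X. Xu, *Uniqueness and non-existence theorems for conformally invariant equations*, J. Funct. Anal. 222 (2005), 1–28.
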